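\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic Heun operators, Wronskians and band-time limiting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gr\"unbaum, Vinet and Zhedanov which
obtains the commuting operators of band-time limiting as algebraic Heun
operators. One product rule for the Wronskian, valid for differential and
difference operators alike, yields the necessary and sufficient conditions for
commutation, the explicit operator and the simplicity of its eigenvalues. In
the exceptional Bannai-Ito case we apply the same construction to the squares
of the shifted bispectral operators. This gives a pentadiagonal operator with
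simple spectrum for the whole family, with no equations to solve.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to prove the main result of Gr\"unbaum,
Vinet and Zhedanov \cite{GVZ} by a single argument. The second is to derive
their operator for the exceptional Bannai-Ito case from the ordinary one.

The subject goes back to the discovery, in the work of Slepian, Landau and
Pollak, of a differential operator commuting with the integral operator of time
and band limiting \cite{SP,Sl}. Analogues were found for the classical
orthogonal polynomials \cite{G} and their discrete relatives \cite{Perlstadt}.
Perline \cite{Perline} explained the finite case by an anticommutator that
commutes with each of the two projectors. The main result of \cite{GVZ} is that
this works whether the variables are discrete or continuous. For a bispectral
pair $L,Z$, the \emph{algebraic Heun operator}
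\begin{equation}\label{M}
M=\tau_1LZ+\tau_2ZL+\tau_3L+\tau_4Z+\tau_0
\end{equation}
commutes with both projectors exactly when $\tau_1=\tau_2$ and $\tau_3,\tau_4$
are matched to the cutoffs, and the classical commuting operators all arise in
this way.

The proof in \cite{GVZ} is divided into cases. Matrices are handled by
computing entries in two bases, and differential operators by two lemmas quoted
from Walter \cite{Walter}. The classical examples are compared one at a time
with operators already known to commute. The later proof for matrix valued
polynomials \cite{GPZ} also has one argument for each kind of variable, and
\cite{CNV1,CNV2} revisit the finite and the Fourier cases.

Here all of this is deduced from one observation: \emph{passing from $L$ to its
anticommutator with a function multiplies the Wronskian by twice that
function}. If the function vanishes at the cutoff, there is no boundary term
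and the operator commutes. If it does not vanish before the cutoff, the
eigenvalues are simple. Taking one argument of the Wronskian equal to $1$ gives
the operator explicitly. For finite matrices alone the observation amounts to
Perline's computation, which was already short. The gain is that no other case
needs an argument of its own, and no commutation result is quoted. The passage
from vanishing boundary terms to commutation with an integral operator is a
known device; see \cite{GY,CY,GPZ} and, for shift operators, \cite{CGYZ}.

The plan is as follows. Section 2 fixes the notation. Section 3 contains the
Wronskian identity and Section 4 the main theorem; these two sections are the
whole proof. In Sections 5--7 we read off the finite, continuous and mixed
examples. Sections 8 and 9 deal with the Bannai-Ito and anti-Krawtchouk
polynomials, and Section 10 sums up.

\section{Background and notation}

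A variable is either \emph{continuous}, ranging over an open interval, or
\emph{discrete}, ranging over consecutive integers. Functions of a continuous
variable are smooth. A \emph{cut} $c$ is any point of the range in the first
case, and the midpoint of two neighboring sites in the second. At a cut we put
\[
\begin{aligned}
f_\pm&=f(c), & f'&=df/dx &&\text{(continuous)},\\
f_\pm&=f(c\pm\tfrac12), & f'&=f_+-f_- &&\text{(discrete)},
\end{aligned}
\]
and $\bar f=(f_++f_-)/2$. The bar always denotes this mean; complex conjugates
are starred. In the discrete case, a function $F$ of the cuts has the
derivative $F'(n)=F(n+\frac12)-F(n-\frac12)$, and integrals are sums.

By a \emph{second order operator} we mean
\begin{equation}\label{L}
Lf=\rho^{-1}(pf')'+Vf,
\end{equation}
with real coefficients, $\rho>0$, and $p\ne0$ at every cut. Beyond the first or
last site of a discrete range we set $p=0$. Every real operator
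$a_2\partial^2+a_1\partial+a_0$ with $a_2\neq0$ has this form, with
$p=\rho a_2$ and $p'=\rho a_1$. So has every irreducible real symmetric
tridiagonal matrix, with $\rho=1$ and $p$ its off-diagonal. The Wronskian
\[
W(f,g)=p\,(f'\bar g-\bar fg')
\]
equals $p\,(f_+g_--f_-g_+)$ in the discrete case. In both cases, expanding the
two sides gives Lagrange's identity
\begin{equation}\label{Lag}
\rho\,(gLf-fLg)=W(f,g)'.
\end{equation}

Let $L$ act in a variable $x$ with weight $\rho$, and let $Z$ be a second order
operator in a variable $k$ with weight $\sigma$. They form a \emph{bispectral
pair} if
\[
L\psi(x,k)=\lambda(k)\psi(x,k),\qquad Z\psi(x,k)=\omega(x)\psi(x,k)
\]
for a kernel $\psi$ and real functions $\lambda,\omega$. The expression
\eqref{M} then defines an operator $M_x$, in which $Z$ is replaced by $\omega$,
and an operator $M_k$, in which $L$ is replaced by $\lambda$.

Time and band limiting restricts $x$ and $k$ to proper subintervals $I$ and $B$
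of their ranges, the \emph{windows}. An end of a window is an \emph{edge} if it
is a cut. Otherwise it is an end of the range, and we call it \emph{natural}.
The projectors are the characteristic functions $\chi_I,\chi_B$. The relation
$[M_x,\chi_I]=0$ means that $M_x(\chi_If)=\chi_IM_xf$ for all $f$, as
distributions if $x$ is continuous. The operators that one wants to diagonalize
are $E^*E$ on $I$ and $EE^*$ on $B$, where
\[
Ef=\int_I\psi^*f\rho\,dx,\qquad E^*h=\int_B\psi\,h\,\sigma\,dk .
\]

If each window is a finite set or has two edges, $f$ and $h$ are arbitrary.
Otherwise they need the usual decay at the natural ends. We take them in
\emph{domains} $D_x,D_k$ which $E,E^*$ map into each other, and on which the
integrals can be differentiated under the integral sign. We require
$W(f,\psi^*)$ and $\bar\omega W(f,\psi^*)$ to tend to $0$ at a natural end of
$I$ for $f\in D_x$, and likewise in $k$. Such domains are exhibited in
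Sections 6 and 7.

\section{What is the Wronskian of a Heun operator?}

Let $M_x^\dagger$ be the formal transpose of $M_x$ for the weight $\rho$. It is
obtained by exchanging $\tau_1$ and $\tau_2$. Put
$S(f,g)=\frac12\,p\,\omega'(f_+g_-+f_-g_+)$.

\begin{lem}
For all $f$ and $g$,
\begin{equation}\label{key}
\rho\,(gM_xf-fM_x^\dagger g)=
\Bigl[\bigl((\tau_1+\tau_2)\bar\omega+\tau_3\bigr)W(f,g)
+(\tau_1-\tau_2)S(f,g)\Bigr]'.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Lag}, the left side is the derivative of
$\tau_1W(\omega f,g)+\tau_2W(f,\omega g)+\tau_3W(f,g)$. Now use
\[
W(\omega f,g)=\bar\omega W(f,g)+S(f,g),\qquad
W(f,\omega g)=\bar\omega W(f,g)-S(f,g).
\]
This is the Leibniz rule in the continuous case, and the substitution
$\omega_\pm=\bar\omega\pm\frac12\omega'$ in the discrete one.
\end{proof}

\section{Band and time limiting, discrete and continuous}

Write $\{X,Y\}=XY+YX$.

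\begin{thm}\label{main}
Let $L,Z$ be a bispectral pair, each variable being continuous or discrete.

\emph{(a)} Assume that $\omega'\ne0$ at the edges of $I$ and $\lambda'\ne0$ at
the edges of $B$. Then
\[
\begin{aligned}
{}[M_x,\chi_I]=0&\iff \tau_1=\tau_2\ \text{ and }\
\tau_3=-2\tau_1\bar\omega\ \text{ at each edge of } I,\\
[M_k,\chi_B]=0&\iff \tau_1=\tau_2\ \text{ and }\
\tau_4=-2\tau_1\bar\lambda\ \text{ at each edge of } B.
\end{aligned}
\]
Thus a nonconstant $M$ commuting with both projectors exists exactly when
$\bar\omega$ has a single value $\omega_*$ on the edges of $I$ and
$\bar\lambda$ a single value $\lambda_*$ on those of $B$. Up to a factor and an
additive constant, it is
\begin{equation}\label{T}
T=\tfrac12\{L-\lambda_*,\,Z-\omega_*\}.
\end{equation}

\emph{(b)} For such windows, $T_x$ commutes with $E^*E$ on $D_x$, and $T_k$
with $EE^*$ on $D_k$. Explicitly,
\begin{equation}\label{Tx}
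T_xf=\frac1\rho\bigl((\bar\omega-\omega_*)\,pf'\bigr)'
+\Bigl((V-\lambda_*)(\omega-\omega_*)+\frac{(p\omega')'}{2\rho}\Bigr)f .
\end{equation}

\emph{(c)} If moreover $\bar\omega\ne\omega_*$ at the cuts interior to $I$,
then any two solutions of $T_xf=\theta f$ on $I$ are proportional there. Hence
every such solution in $D_x$ that is nonzero on $I$ is an eigenfunction of
$E^*E$. The same holds in the variable $k$.
\end{thm}

Part (a) contains the conditions of \cite[Section 5]{GVZ} and Propositions 1
and 2 of \cite[Section 6]{GVZ}. Its hypothesis spells out the nondegeneracy
assumed there, and is used only for necessity. In (c), recall that our
functions are smooth across the edges.

\begin{proof}
The two variables play symmetric roles, so we argue in $x$.

(a) Testing against $\rho g$, with $g$ of compact support, shows that
$[M_x,\chi_I]=0$ if and only if the left side of \eqref{key} always has
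integral zero over $I$. This integral is the signed sum of the values of the
bracket at the edges, so the stated conditions are sufficient. Conversely, take
$f,g$ supported next to one edge; the other edge then contributes nothing. The
choice $f=g=1$ near the edge gives $(\tau_1-\tau_2)p\omega'=0$. The choice
$f=x$, $g=1$ then gives $(2\tau_1\bar\omega+\tau_3)p=0$.

(b) For $M=T$ the lemma reads
\begin{equation}\label{keyT}
\rho\,(gT_xf-fT_xg)=\bigl[(\bar\omega-\omega_*)W(f,g)\bigr]'.
\end{equation}
With $g=1$ this is \eqref{Tx}, the coefficient of $f$ there being $T_x1$. Since
$L$ and $Z$ act on different variables of $\psi$,
\[
2T_x\psi=(L-\lambda_*)(Z-\omega_*)\psi
+(\lambda-\lambda_*)(\omega-\omega_*)\psi=2T_k\psi ,
\]
and by conjugation $T_x\psi^*=T_k\psi^*$. For $f\in D_x$ and $g=\psi^*$, the
bracket in \eqref{keyT} vanishes at both ends of $I$. Therefore
\[
ET_xf=\int_I(T_x\psi^*)f\rho\,dx=\int_I(T_k\psi^*)f\rho\,dx=T_kEf .
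\]
In the same way $E^*T_k=T_xE^*$, and both commutations follow.

(c) If $f,g$ are two solutions, the bracket in \eqref{keyT} is constant on $I$.
It vanishes at an edge, so $W(f,g)=0$ at the interior cuts. Thus $(\bar f,f')$
and $(\bar g,g')$ are proportional at such a cut. These data determine a
solution, because the coefficient $(\bar\omega-\omega_*)p$ in \eqref{Tx} has no
zero inside $I$. (If $I$ is a single site there is nothing to prove.) Finally,
by (b), $E^*Ef$ is a solution whenever $f\in D_x$ is.
\end{proof}

The proof of (a) is local. It needs $L$ to have the form \eqref{L} only near
the edges, and it does not use $\psi$.

\section{The finite-dimensional case}

Let $L,Z$ be real symmetric matrices with orthonormal eigenbases
\[
Le_n=\lambda_ne_n,\qquad Zd_n=\omega_nd_n,\qquad n=0,\dots,N,
\]
each matrix being irreducible tridiagonal in the eigenbasis of the other. An
eigenvector of such a matrix is fixed by its first entry, so the $\lambda_n$
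are distinct, and so are the $\omega_n$. For $0\le J_1,J_2<N$, let $\pi_1$
project onto the span of $e_0,\dots,e_{J_1}$ and $\pi_2$ onto that of
$d_0,\dots,d_{J_2}$.

Take $\psi(x,k)=\langle d_x,e_k\rangle$. Then $M_x$ and $M_k$ are the matrices
of $M$ in the two bases. By Theorem \ref{main}, $T$ commutes with $\pi_1$ and
$\pi_2$, and so with $\pi_1\pi_2\pi_1$ and $\pi_2\pi_1\pi_2$, for
\[
\lambda_*=\tfrac12(\lambda_{J_1}+\lambda_{J_1+1}),\qquad
\omega_*=\tfrac12(\omega_{J_2}+\omega_{J_2+1}).
\]

The hypothesis of (c) holds if the sums $\lambda_n+\lambda_{n+1}$ are distinct,
and likewise for $\omega$. This is Perline's criterion. In the finite families
of the Askey scheme and its $q$-analogue, each spectrum is a linear combination
of $1,q^n,q^{-n}$ with $q\ne\pm1$, or of $1,n,n^2$, in which case we put $q=1$
\cite{KLS}. Let $r=n-m>0$ and $[r]=1+q+\dots+q^{r-1}$. Each of these sequences
satisfies
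\[
[r+1]\,(\lambda_n+\lambda_{n+1}-\lambda_m-\lambda_{m+1})
=(1+q)\,[r]\,(\lambda_{n+1}-\lambda_m).
\]
The right side is nonzero, since $[r]=0$ would force $\lambda_n=\lambda_m$. So
in all these families $T$ has simple spectrum on the ranges of $\pi_1$ and
$\pi_2$.

\section{The sinc, Bessel and Airy kernels}

In these three examples $\rho=\sigma=1$ and $\psi$ is symmetric in $x$ and $k$,
which determines $Z$, $\omega$ and $D_k$. Each operator $T_x$ is read off from
\eqref{Tx}.

\smallskip
\noindent\emph{The sinc kernel.} Take $\psi=e^{ikx}$, $L=-\partial_x^2$,
$\lambda=k^2$, $I=[-a,a]$ and $B=[-b,b]$. There are no natural ends, and
$\omega_*=a^2$, $\lambda_*=b^2$. The kernel of $E^*E$ is
$2\sin(b(x-y))/(x-y)$, and we obtain the prolate operator of \cite{SP}:
\[
T_x=\partial_x(a^2-x^2)\partial_x-b^2x^2+\const .
\]

\noindent\emph{The Bessel kernel.} For $\nu>-1$ take
$\psi=\sqrt{xk}\,J_\nu(xk)$, $L=-\partial_x^2+(\nu^2-\frac14)x^{-2}$,
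$\lambda=k^2$, $I=(0,a]$ and $B=(0,b]$. Let $D_x$ consist of the functions
$x^{\nu+1/2}u(x^2)$ with $u\in C^\infty[0,\infty)$. This is a domain, because
$\psi$ is $(xk)^{\nu+1/2}$ times an entire function of $x^2k^2$, and the
Wronskian of two such functions is $O(x^{2\nu+2})$ at $0$. We obtain the
operator of \cite{Sl}:
\[
T_x=\partial_x(a^2-x^2)\partial_x-b^2x^2-a^2(\nu^2-\tfrac14)x^{-2}+\const .
\]

\noindent\emph{The Airy kernel.} Take $\psi=\mathrm{Ai}(x+k)$,
$L=\partial_x^2-x$, $\lambda=k$, $I=[a,\infty)$ and $B=[0,\infty)$. The
functions that decrease rapidly at $+\infty$ with all their derivatives form a
domain, since $\mathrm{Ai}$ is one of them. We obtain the operator of
\cite{TW}:
\[
T_x=\partial_x(x-a)\partial_x-x(x-a).
\]

\section{The continuous-discrete case: Hermite, Laguerre and Jacobi}

Let $\psi(x,n)$ be the orthonormal polynomials for one of the weights $\rho$
below, where $\alpha,\beta>-1$. Here $V=0$, $\omega=x$, $\sigma=1$, and $Z$ is
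the matrix of the three term recurrence. Let $B=\{0,\dots,J\}$, and let $I$ run
from the left end of the support to a point $a$.
\[
\begin{array}{l|cccc}
&\rho&p&\lambda_n&A_J\\ \hline
\text{Hermite}&e^{-x^2}&\rho&-2n&2J\\
\text{Laguerre}&x^\alpha e^{-x}&x\rho&-n&J\\
\text{Jacobi}&(1-x)^\alpha(1+x)^\beta&(1-x^2)\rho&-n(n+\alpha+\beta+1)
&J(J+\alpha+\beta+2)
\end{array}
\]
At the natural end of $I$, the product of $p$ with any polynomial tends to $0$.
So we may take for $D_x$ the functions whose derivatives of all orders are
polynomially bounded on $I$, and for $D_k$ all sequences. Since
$p'/\rho=Lx=\lambda_1x+\const$, formula \eqref{Tx} becomes
\[
T_x=\rho^{-1}\partial_x(x-a)p\,\partial_x+A_Jx+\const,\qquad
A_J=\tfrac12(\lambda_1-\lambda_J-\lambda_{J+1}).
\]
These are the three operators of \cite{G}. The tridiagonal matrix $T_k$,
restricted to $B$, commutes with the full matrix
$\int_I\psi(x,m)\psi(x,n)\rho\,dx$. Both $\omega$ and $\lambda$ are strictly
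monotone, so part (c) applies in both variables.

\section{The Bannai-Ito polynomials}

We return to the setting of Section 5, with $N\ge2$. For the Bannai-Ito
polynomials both spectra have the form $\beta+\gamma(-1)^n(n+\alpha)$
\cite{TVZ}. We use only the consequence that $\bar\lambda$ and $\bar\omega$ at
the cut $n+\frac12$ depend only on the parity of $n$. Thus $\bar\lambda$
alternates between $\lambda_*$ and a second value $\lambda_\circ$, which
differs from $\lambda_*$ because $\lambda_n\ne\lambda_{n+2}$. Similarly
$\bar\omega$ alternates between $\omega_*$ and $\omega_\circ$.

Perline's criterion now fails. The remedy is to apply \eqref{T} to the pair
\[
X=(L-\lambda_\circ)^2,\qquad Y=(Z-\omega_\circ)^2 .
\]
Write $X_n=(\lambda_n-\lambda_\circ)^2$ and $X_*=\frac12(X_{J_1}+X_{J_1+1})$,
define $Y_*$ in the same way from $\omega$ and $J_2$, and put
\[
H=\tfrac12\{X-X_*,\,Y-Y_*\}.
\]

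Squares of this kind occur in the embedding of the Racah algebra into the
Bannai-Ito algebra \cite{GeVZ}, which is used for Heun operators in
\cite{BCTVZ}. We need no relations from either algebra. For other families with
reflections, commuting pentadiagonal matrices are assembled from two
tridiagonal ones in \cite{CG,TdS}. The parameter $t$ below plays the role of
the shift that separates the two spectra in \cite{TdS}.

\begin{thm}\label{BI}
For every real $t$, the operator $H+tT$ is pentadiagonal in both bases and
commutes with $\pi_1$ and $\pi_2$. For all but finitely many $t$ its spectrum
is simple on the range of each $\pi_i$. The spectrum of $T$ alone is not simple
there if $J_i\ge2$.
\end{thm}

\begin{proof}
By symmetry we may work in the basis $e_n$. Write $J=J_1$. The cuts at which
$\bar\lambda=\lambda_*$ divide the sites into \emph{cells}
\[
\dots,\ \{J-3,J-2\},\ \{J-1,J\},\ \{J+1,J+2\},\ \dots,
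\]
of which the first and last may be single sites. Since
$T_{n,n+1}=(\bar\lambda-\lambda_*)Z_{n,n+1}$, the matrix $T$ links two distinct
sites exactly when they form a cell. On such a cell $\lambda$ has mean
$\lambda_\circ$, so $X$ is constant. Hence $T$ commutes with $X$. By symmetry
it commutes with $Y$, and therefore with $H$.

The matrix $Y$ is pentadiagonal, with $Y_{n,n+2}=Z_{n,n+1}Z_{n+1,n+2}\ne0$, and
\begin{equation}\label{H}
H_{mn}=\bigl(\tfrac12(X_m+X_n)-X_*\bigr)(Y-Y_*)_{mn}.
\end{equation}
So $H$ is pentadiagonal and links only equal or adjacent cells. Suppose that
$m$ and $n$ lie in the two cells meeting at $j+\frac12$. From
$\lambda_j+\lambda_{j+1}=2\lambda_*$ we get
$\frac12(X_m+X_n)=(\lambda_j-\lambda_*)^2+(\lambda_*-\lambda_\circ)^2$. The
first factor in \eqref{H} is then
\[
(\lambda_j-\lambda_*)^2-(\lambda_J-\lambda_*)^2
=(\lambda_j-\lambda_J)(\lambda_j-\lambda_{J+1}).
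\]
As $j\equiv J\pmod2$, this vanishes exactly when $j=J$. Thus $H$ commutes with
$\pi_1$, and $H_{n,n-2}\ne0$ for $2\le n\le J$.

Let $v$ in the range of $\pi_1$ satisfy $Tv=\theta v$, $Hv=hv$ and $v_J=0$.
Row $J$ of the first equation gives $v_{J-1}=0$. Rows $J,J-1,\dots,2$ of the
second then give $v=0$. So the joint eigenspaces of the commuting symmetric
matrices $H,T$ on this range are one-dimensional. The pairs $(h,\theta)$ are
therefore distinct, and two of the numbers $h+t\theta$ agree for at most one
$t$.

Finally let $J\ge2$. The block of $Y$ between $\{J-1,J\}$ and the preceding
cell is nonzero, and it intertwines the blocks of $T$ on these two cells. So
these blocks share an eigenvalue.
\end{proof}

\section{The anti-Krawtchouk case}

This is the case for which \cite{GVZ} gives a pentadiagonal operator, found by
solving six linear equations. Here $\lambda_n=\omega_n=(-1)^n(n+\frac12)$. The
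matrix of $Z$ in the basis $e_n$, which is also that of $L$ in the basis $d_n$,
is given by
\[
Z_{n-1,n}=\tfrac12\sqrt{(N+1)^2-n^2},\qquad
Z_{nn}=\tfrac12(-1)^N(N+1)\,\delta_{n0}.
\]
Put $\ve_i=(-1)^{J_i}$ and $\kappa_i=2J_i^2+4J_i+\frac52$. Then
$\lambda_\circ=-\lambda_*=\ve_1/2$ and $X_*=J_1^2+2J_1+2$, and similarly for
$Z$. Hence
\[
\begin{aligned}
2H&=\bigl\{L^2-\ve_1L-\tfrac12(\kappa_1+1),\
Z^2-\ve_2Z-\tfrac12(\kappa_2+1)\bigr\},\\
2T&=\{L,Z\}+\ve_2L+\ve_1Z+\const .
\end{aligned}
\]
The choice $t=-\ve_1\ve_2$ cancels the term $\{L,Z\}$ and leaves
\begin{equation}\label{AK}
\begin{aligned}
2(H-\ve_1\ve_2T)={}&\{Z^2,L^2\}-\ve_1\{Z^2,L\}-\ve_2\{L^2,Z\}\\
&-(\kappa_1+1)Z^2-(\kappa_2+1)L^2+\ve_2\kappa_1Z+\ve_1\kappa_2L+\const .
\end{aligned}
\end{equation}
This is the operator of \cite[Section 10]{GVZ}, where $Z,L,J_i$ are called
$L_1,L_2,N_i$. (In the arXiv version the two cubic coefficients are printed
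with the opposite signs. The linear equations there give the signs above.)

The spectrum of this particular operator is stated in \cite{GVZ} to be
nondegenerate in general. Here is a precise form of that statement.

\begin{pr}
Fix $J_1$ and $J_2$. For all but finitely many $N$, the operator \eqref{AK} has
simple spectrum on the ranges of $\pi_1$ and $\pi_2$.
\end{pr}

\begin{proof}
By symmetry it is enough to treat $\pi_1$. Let $N\to\infty$ with fixed parity.
Then $2Z/N$ tends entrywise to the matrix $U$ whose only nonzero entries are
$U_{00}=\pm1$ and $U_{n,n+1}=U_{n+1,n}=1$. By \eqref{H}, for $m,n\le J_1$,
\[
4N^{-2}(H-\ve_1\ve_2T)_{mn}\longrightarrow
\bigl(\tfrac12(X_m+X_n)-X_*\bigr)(U^2)_{mn}.
\]
The first factor is nonzero because $X_m,X_n\le J_1^2<X_*$. Off the diagonal,
$(U^2)_{mn}\neq0$ exactly when $|m-n|=2$ or $\{m,n\}=\{0,1\}$. In the order
$\dots,4,2,0,1,3,\dots$ the limit is therefore a symmetric irreducible
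tridiagonal matrix. Its spectrum is simple, and this is an open condition.
\end{proof}

\section{Conclusions}

We have shown the following.

(i) The identity \eqref{key} decides when an algebraic Heun operator commutes
with the projectors, for both kinds of variable and for windows with one or two
edges.

(ii) Its special case \eqref{keyT} gives the commutation with the time and band
limiting operators, the explicit form of the classical examples and the
simplicity of the eigenvalues.

(iii) In the Bannai-Ito case, formula \eqref{T} applied to two squares leads to
pentadiagonal commuting operators with simple spectrum. The anti-Krawtchouk
operator of \cite{GVZ} belongs to the pencil $H+tT$.

As in \cite{GVZ}, differential operators act here on smooth functions, and we
do not study their self-adjoint extensions. Difference operators with imaginary
shifts lie outside both the proofs given there and ours. We have not taken up
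the side remark, made there without proof, that no tridiagonal matrix at all
can serve in the anti-Krawtchouk case. We also leave open whether \eqref{AK}
has simple spectrum for every $N$. Should it fail for some $N$,
Theorem \ref{BI} shows that a change of $t$ repairs it.

\end{document}
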